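\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\rep}{\hat\theta}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{The key you did not try:\ Designing games of regret}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
What a regret averse individual chooses depends on what he expects to find out afterwards. We ask what can be achieved by a designer who controls this ex-post information. For any finite set of outcomes and any independent private values, one inequality characterises what can be implemented:\ regret acts as an explicit cost of lying. Moreover, up to an arbitrarily small chance of cancellation, nobody need feel any regret in equilibrium. With coefficient of regret aversion $\kappa$, a budget balanced, dominant strategy mechanism realises at least the fraction $\kappa/(1+\kappa)$ of first-best surplus in every environment, and no larger fraction can be guaranteed. We find exactly when the Myerson--Satterthwaite impossibility is overturned, and we solve for the optimal auction. The same inequality applies if individuals also regret what they can merely infer. In that case efficient decisions are attainable in every environment if and only if $\sum_i 1/(1+\kappa_i)\le 1$.
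\end{abstract}

\newpage

\begin{quote}
Look in my face; my name is Might-have-been
\end{quote}

Dante Gabriel Rossetti

\section{Introduction}

Clare has one room left in her guesthouse and Dan would like it. The room is worth either \pounds100 or \pounds200 to Dan, and Clare thinks the two equally likely. She can ask \pounds100 and always sell, or ask \pounds200 and sell half of the time. Any textbook will tell her that no cleverer scheme earns more than \pounds100 on average.

Dan, however, is prone to regret. Each pound that he later discovers he could have gained costs him a further fifty pence, and he plans accordingly. So Clare lays three keys on the desk, just one of which opens the room. Dan may take the room outright for \pounds200. Or he may try one key, and pay \pounds100 if it fits. If it does not fit he leaves without the room, but not before Clare has shown him the key that does.

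If the room is worth \pounds100 to Dan then he is content to try a key. Seeing the right one does not trouble him, since he would have paid all that the room is worth. If the room is worth \pounds200 then things are different. One time in three he would gain \pounds100. Two times in three he would be shown a missed gain of \pounds100, which costs him \pounds50. The gamble is worth nothing to him, so he is willing to pay the full price, and he never finds out which key fits. Clare's expected revenue rises to nearly \pounds117. Yet neither type of Dan ever regrets a thing.

Cerrone, Feri and Neary (2021) showed that ex-post information can make a market fail. In their \emph{regret game}, individuals hear about foregone alternatives from one another, and all may end up with a choice that none would make alone. They ask which mechanisms could correct failures of this kind. The story above suggests a wider question. Once a designer may decide who finds out what after the fact, what are the limits to what she can achieve?

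This paper answers that question. The regret game itself can be corrected by feedback alone (Proposition~\ref{prop:game}). The real difficulty arises when, like Clare, the designer does not know whom she is facing. Our main result, Theorem~\ref{thm:main}, covers any number of players, any finite set of outcomes, types of any dimension, and every conceivable rule for payments and feedback. It identifies the largest cost that regret can attach to a lie, and shows that one mechanism attaches this cost to all lies at once while imposing no regret on the truthful.

Three classical conclusions change as a result. Without regret, efficient bilateral trade needs a subsidy (Myerson and Satterthwaite, 1983). With regret we give the exact condition under which it does not. Without regret, a large group provides a public good with vanishing probability (Mailath and Postlewaite, 1990). With regret, a fixed share of the first-best surplus is attainable in every environment, and Theorem~\ref{thm:guarantee} finds the best such share. Without regret, the optimal auction has a reserve price (Myerson, 1981). With regret it excludes nobody and pools an interval of bidders instead (Theorem~\ref{thm:auction}).

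Several existing models treat feedback as an influence on regret averse choice. The preferences go back to Bell (1982) and Loomes and Sugden (1982), and Humphrey (2004) makes them conditional on feedback. Showing people the winning number of a lottery they did not enter is an old device. Zeelenberg and Pieters (2004) document its force and Gee (2010) studies how to profit from it. Chao, Liu and Zhan (2016) and Zou, Zhou and Jiang (2020) study probabilistic selling and product lines with regretful consumers. In auctions, Engelbrecht-Wiggans (1989) and Filiz-Ozbay and Ozbay (2007) show that regret changes first-price bids. Closest to our aims, Bergemann et al.\ (2026) show that a soft-floor auction beats the standard optimal auction in both revenue and efficiency when bidders regret losing. These papers study particular formats. To our knowledge, the set of outcomes attainable across all mechanisms and all feedback rules has not been characterised before.

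Battigalli, Dufwenberg and Lin (2025) analyse regret in general games, measuring it against what a player \emph{believes} he would have obtained. Theorems~\ref{thm:inferred} and~\ref{thm:efficient} solve the design problem for regret of this kind too. Fernandez (2020) and Arribillaga, Bonifacio and Fernandez (2022) ask when truthful reporting cannot be regretted in matching and voting. Our incentive constraint resembles those with costly falsification or random verification (Lacker and Weinberg, 1989; Ball and Kattwinkel, 2025), except that our designer verifies nothing and creates the cost herself. Wolitzky (2016) revisits efficient trade under a different departure from expected utility, namely ambiguity aversion.

One last observation. A designer who discloses information usually does so in order to change what people believe when they act. Ours discloses nothing until it is too late to act. Even so, this information can stand in for the rents that private information ordinarily commands. An asymmetry of information after the fact can offset an asymmetry before it.

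Section~\ref{sec:model} sets up the design problem and solves it. Section~\ref{sec:apps} turns to trade, public goods and auctions. Section~\ref{sec:inferred} considers regret by inference. Section~\ref{sec:conclusion} concludes, and the proofs are in the Appendix.

\section{Designing the Regret Game}\label{sec:model}

In Section~\ref{ssec:mech} we describe what the designer can do. In \ref{ssec:game} we correct the regret game, and in \ref{ssec:main} we characterise what can be implemented in general.

\subsection{Mechanisms}\label{ssec:mech}

There are $N$ players, a finite set of outcomes $Y$ containing a status quo $y^0$, and a random state $\omega$ in a finite set. Player $i$ privately knows his type $\theta_i$, which lies in a compact set $\Theta_i\subset\Real^Y$ and satisfies $\theta_i(y^0)=0$. Types are independent of each other and of $\omega$. If the outcome is $y$ and he pays $t_i$, his \emph{choiceless utility} is
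\[
\theta_i(y)+z_i(y,\omega)-t_i ,
\]
where $z_i(y,\cdot)$ is a commonly known risk with mean zero and $z_i(y^0,\cdot)=0$. Outcomes may also generate word of mouth:\ player $i$ receives a signal, depending on $(y,\omega)$, that the designer cannot suppress. It is uninformative at $y^0$ and otherwise arbitrary. We call all of this an \emph{environment}.

A \emph{mechanism} gives each player a set of actions, one of which is to opt out. Actions are chosen simultaneously. The outcome depends on the actions and on an independent move of chance. Payments, and a private \emph{ex-post signal} for each player, may depend on $\omega$ as well. The signal reveals at least the player's word of mouth and what his own payoff is, whichever type he may be. A player who opts out has choiceless utility zero.\footnote{All spaces are standard Borel, all maps are Borel, payments are bounded, and posteriors are regular conditional distributions. The suprema below are then universally measurable (Bertsekas and Shreve, 1978, Chapter~7).}

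Fix the strategies of the others. Let $v_i(a,\theta_i)$ be the choiceless utility that $i$ obtains from action $a$, and let $s_i(a)$ be his signal. Both are functions of the others' actions, chance and the state. Having taken $a$, he compares his payoff with the most that he can now be sure some action would have given him,
\begin{equation}\label{eq:bench}
\beta_i(a,\theta_i)=\sup_{a'}\ \essinf\big[\,v_i(a',\theta_i)\mid s_i(a)\,\big],
\end{equation}
where the essential infimum is taken under his posterior. His \emph{regret} is $\beta_i-v_i\ge0$ and his \emph{total utility} is
\[
v_i-\kappa_i(\beta_i-v_i).
\]
Here $\kappa_i\geq 0$ is his coefficient of regret aversion, and we write $\delta_i=\kappa_i/(1+\kappa_i)$. Definition \eqref{eq:bench} reproduces the payoffs of the regret game. In a first-price auction that announces the winning bid, it gives a linear version of the loser regret of Filiz-Ozbay and Ozbay (2007).

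An \emph{equilibrium} is a profile of possibly mixed strategies in which every type maximises expected total utility. It induces an \emph{allocation rule} $x$, assigning to each type profile a lottery over $Y$. We write $x_i(\theta_i)$ for the average of this lottery over the others' types. We write $W_i(\theta_i)$ and $U_i(\theta_i)$ for the expected total and choiceless utilities of type $\theta_i$. The equilibrium is \emph{acceptable} if $W_i\ge0$ for all $i$, so that nobody is worse off than under the status quo once his regret is counted. It is \emph{regret-free} if each type's regret is almost surely zero. A strategy is \emph{dominant} if it is optimal whatever distribution of actions the player expects from the others.

\subsection{Correcting the regret game}\label{ssec:game}

In the regret game, $N$ players with a common coefficient $\kappa>0$ choose between two lotteries. The safe one is worth $1$. The risky one is worth $\bar u>1$ with probability $\alpha\in(0,1)$ and $0$ otherwise. Those who take the risk see how it turns out. The rest find out with a probability that rises from $0$ to $1$ with the number who took it. When
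\begin{equation}\label{eq:region}
1\le\alpha\bar u\le 1+\kappa(1-\alpha),
\end{equation}
both uniform profiles are equilibria and the safe one is weakly better for all. Even a designer with fewer powers than ours can remove the bad equilibrium.

\begin{proposition}\label{prop:game}
Suppose that \eqref{eq:region} holds and that both lotteries must remain available on their original terms. By adding two actions and sending feedback, the designer can make the safe lottery strictly dominant. In equilibrium no money changes hands and nobody feels regret. No mechanism without an expected deficit yields a higher sum of total utilities.
\end{proposition}

The two actions are bad bets on opposite sides of a coin. Nobody takes them, but anyone who chooses the risky lottery is shown which would have won. This works because the designer knows who ought to do what. We now drop that assumption.

\subsection{What can be implemented}\label{ssec:main}

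For $w\in\Real^Y$ write $\max w$ for its largest coordinate. If $w$ is the difference between two types then $w(y^0)=0$, so $\max w\geq0$. Our central condition is that, for every player $i$ and all $\theta_i,\rep_i\in\Theta_i$, with $w=\theta_i-\rep_i$,
\begin{equation}\label{eq:IC}
W_i(\theta_i)\ \ge\ W_i(\rep_i)+x_i(\rep_i)\cdot w\ -\ \kappa_i\big(\max w-x_i(\rep_i)\cdot w\big).
\end{equation}
When $\kappa_i=0$ this is ordinary incentive compatibility (Rochet, 1987). Define also
\[
R(x,W)=\sum_i\E\big[x_i(\theta_i)\cdot\theta_i-W_i(\theta_i)\big].
\]

\begin{theorem}\label{thm:main}
In every environment:
\begin{enumerate}
\item If an equilibrium of any mechanism has allocation rule $x$ and total utilities $W$, then \eqref{eq:IC} holds and expected revenue is at most $R(x,W)$.
\item Suppose that $x$ and $W\ge0$ satisfy \eqref{eq:IC}, and let $\rho\in(0,1)$. Then some mechanism has a regret-free equilibrium that carries out $x$ with probability $\rho$ and keeps the status quo otherwise. Total utilities are $\rho W$ and expected revenue is $\rho R(x,W)$.
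\end{enumerate}
\end{theorem}

As $\rho$ can be arbitrarily close to one, the two parts match.\footnote{This is virtual implementation in the sense of Matsushima (1988) and Abreu and Sen (1991).} The proof is in Appendix~\ref{app:main}, and the idea is the following. A player who imitates another type is shown whatever that type is shown. Any foregone alternative can look better to him than to the type he imitates, but by at most $\max w$. The outcome he obtains already looks better by $x_i(\rep_i)\cdot w$ on average. The difference is the most extra regret that any feedback can cause him, and it is the last term of \eqref{eq:IC}.

To attain the bound we use a \emph{raffle}. Besides reporting a type, a player could instead take a ticket and guess a secret number. Afterwards, a player who reported $\rep_i$ is told the number that goes with his report. He thereby learns that he could have had any outcome he liked, each priced so as to leave type $\rep_i$ exactly as well off as he is. If he told the truth, he has missed nothing. If he lied, he has missed the outcome on which his lie was most understated. Since he learns only the number for his own report, he cannot be sure that any other report would have paid.

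Two consequences stand out. First, regret is never needed. Any acceptable equilibrium, however much regret it involves, can be replaced by a regret-free one with virtually the same allocation and total utilities. The regret that is saved turns up as revenue. Second, take a common coefficient $\kappa$, and run \emph{any} allocation rule with probability $\delta=\kappa/(1+\kappa)$, keeping the status quo otherwise. Then \eqref{eq:IC} holds with $W=0$. With probability $\delta$, it is as if the designer knew every type. For Dan, $\delta=1/3$, which is why Clare uses three keys.

\section{Trade, Public Goods and Auctions}\label{sec:apps}

Section~\ref{ssec:one} derives the rents that must be paid when types are one-dimensional. Section~\ref{ssec:eff} studies efficiency, and Section~\ref{ssec:auction} studies revenue.

\subsection{Information rents}\label{ssec:one}

Call a player \emph{one-dimensional} if he values each outcome in a fixed nonempty subset of $Y\setminus\{y^0\}$ at $\tau$, and all others at zero, where $\tau$ ranges over an interval $[\underline\tau,\bar\tau]$. Let $q(\tau)$ be the probability that the outcome lies in this subset when his type is $\tau$. Write $r_+=\max\{r,0\}$.

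\begin{proposition}\label{prop:one}
For a one-dimensional player, some $W\ge0$ satisfies \eqref{eq:IC} if and only if $q(\tau)\ge q(\hat\tau)-\delta$ whenever $\tau>\hat\tau$. The smallest such $W$ is
\begin{equation}\label{eq:rent}
W^*(\tau)=(1+\kappa)\int_{\underline\tau}^{\tau}\ \sup_{r\le s}\,\big(q(r)-\delta\big)_+\,ds .
\end{equation}
\end{proposition}

So $q$ need not be increasing, provided that it never falls by more than $\delta$. And rent is due only on the part of $q$ that exceeds $\delta$. At $\kappa=0$ we recover the monotonicity condition and payment formula of Myerson (1981).

\subsection{Efficiency}\label{ssec:eff}

Consider a buyer and a seller whose value and cost have continuous distribution functions $F$ and $G$ on $[0,1]$. It is efficient to trade when the value exceeds the cost.

\begin{corollary}\label{cor:trade}
The efficient rule can be carried out with every probability $\rho<1$, acceptably and without an expected deficit, if and only if
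\begin{equation}\label{eq:trade}
\int_0^1\Big[(1-F)\big(G-\kappa_B(1-G)\big)_+ +G\big(1-F-\kappa_S F\big)_+\Big]ds\ \le\ \int_0^1 G(1-F)\,ds .
\end{equation}
The equilibrium can then be made regret-free. For uniform distributions, \eqref{eq:trade} reads $(1+\kappa_B)^{-2}+(1+\kappa_S)^{-2}\le1$. Whenever $F=G$, it holds if $\kappa_B,\kappa_S\ge1/2$.
\end{corollary}

Without regret the left side of \eqref{eq:trade} is twice the right, which is the deficit found by Myerson and Satterthwaite. In the uniform case a common coefficient of $\sqrt2-1\approx0.41$ closes the gap.

What can be promised in an arbitrary environment? Let $S(\theta)=\max_y\sum_i\theta_i(y)$ be the first-best surplus, and call a maximiser \emph{efficient}. We say that the \emph{budget balances} if payments sum to zero at every profile of reports, apart from the mean-zero term $\sum_i z_i(y,\omega)$ that insures the players against risk.

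\begin{theorem}\label{thm:guarantee}
Let $\kappa>0$.
\begin{enumerate}
\item In every environment with $N\ge2$ and all $\kappa_i\ge\kappa$, there is a mechanism in which truthful reporting is dominant, acceptable and regret-free, the budget balances, and an efficient outcome is chosen with probability
\[
\rho_N=\frac{\kappa}{1+\kappa-1/N}\ >\ \frac{\kappa}{1+\kappa}.
\]
Otherwise the status quo is kept. The mechanism does not depend on the distribution of types.
\item For every $\rho>\kappa/(1+\kappa)$ there is an environment, with all $\kappa_i=\kappa$, in which every acceptable equilibrium without an expected deficit realises less than the fraction $\rho$ of expected first-best surplus.
\end{enumerate}
\end{theorem}

The mechanism simply splits the reported surplus equally, and leaves the raffle to discourage lies. The environment in part 2 is a \emph{public project}. Each of many players has a value uniform on $[0,1]$, and the project costs $\gamma/2$ per head, with $\gamma<1$. In the limit it can be provided with probability at most $\kappa/(\kappa+\gamma)$. At $\kappa=0$ this is the negative result of Mailath and Postlewaite. By part 1, any regret aversion at all overturns it.

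\subsection{The optimal auction}\label{ssec:auction}

A seller has one good, which is worthless to her. There are $N\ge1$ bidders with a common coefficient $\kappa>0$. Values are drawn independently from a distribution $F$ on $[0,1]$ with a continuous positive density $f$, and $h=(1-F)/f$ is nonincreasing. Put
\[
\varphi(\tau)=\tau-(1+\kappa)h(\tau).
\]
For $\lambda\in[0,1)$ let $\lambda^+=\varphi^{-1}(\lambda)\in(\lambda,1)$, and let
\[
P(\lambda)=\frac{F(\lambda^+)^N-F(\lambda)^N}{N\big(F(\lambda^+)-F(\lambda)\big)} .
\]
This is the chance that a value in $[\lambda,\lambda^+]$ wins, if such values are treated as tied and the highest value wins. Set $\lambda=0$ if $P(0)\ge\delta$. Otherwise let $\lambda$ solve $P(\lambda)=\delta$, which is possible since $P$ is continuous and tends to $1$ as $\lambda\to1$. Give each bidder the \emph{score}
\[
\sigma(\tau)=\begin{cases}\tau&\text{if }\tau<\lambda,\\ \lambda&\text{if }\lambda\le\tau\le\lambda^+,\\ \varphi(\tau)&\text{if }\tau>\lambda^+.\end{cases}
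\]

\begin{theorem}\label{thm:auction}
The supremum of expected revenue, over all acceptable equilibria of all mechanisms, is
\[
\E\big[\max_i\sigma(\tau_i)\big]+N\delta\,\E\big[\tau-\sigma(\tau)\big].
\]
It is approached by regret-free mechanisms that carry out the following rule with probability close to one. The highest score wins, with ties broken uniformly, except that if $\lambda=0$ and all scores are zero the good is sold only with probability $\delta/P(0)$.
\end{theorem}

Every positive value wins with positive probability, so there is no reserve price. The values in $[\lambda,\lambda^+]$ form a pool, each member of which wins with probability $\delta$. Only values above the pool earn rent. As $\kappa$ vanishes, the pool becomes the set of values below Myerson's reserve. With two uniform bidders and $\kappa=1$, the pool is $[1/4,3/4]$ and revenue is $29/48$. This compares with $20/48$ without regret and a total surplus of $32/48$.

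\section{Regret by Inference}\label{sec:inferred}

Under \eqref{eq:bench} a little doubt about an alternative can be enough to stop a player regretting it, and Theorem~\ref{thm:main} leans on this when $\rho$ is close to one. We now show that the power of feedback does not depend on it. Following Battigalli, Dufwenberg and Lin (2025), suppose that the benchmark is instead
\begin{equation}\label{eq:inferred}
\beta_i(a,\theta_i)=\sup_{a'}\ \E\big[\,v_i(a',\theta_i)\mid s_i(a)\,\big],
\end{equation}
and let all $\kappa_i>0$. A regret-free equilibrium must now be incentive compatible in the ordinary sense, so any gain has to involve some regret.

\subsection{What can be implemented}

In this section we replace acceptability with the requirement that players be free to stay out and stay ignorant. A mechanism is \emph{voluntary} if the signal that a player would receive on opting out can be computed from the signal that he receives after any other action.\footnote{The safe lottery in the regret game has this property. Without some such requirement the designer could extract any sum, by showing the winning number of a huge prize only to those who opt out.} A \emph{menu value} is a function
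\[
b(\theta_i)=\max_{(\ell,p)\in C}\ (\ell\cdot\theta_i-p),
\]
where $C$ is a nonempty compact set of pairs, each consisting of a lottery $\ell$ over $Y$ and a price $p$.

\begin{theorem}\label{thm:inferred}
Suppose that regret is given by \eqref{eq:inferred}. Let $x$ be an allocation rule and let the $U_i$ be bounded Borel functions. Some voluntary mechanism has an equilibrium with allocation rule $x$ and expected choiceless utilities $U$ if and only if, for each $i$, there are a function $W_i$ satisfying \eqref{eq:IC} and a menu value $b_i$ such that
\begin{equation}\label{eq:sandwich}
0\ \le\ W_i+\kappa_i b_i\ \le\ (1+\kappa_i)U_i .
\end{equation}
For a one-dimensional player, the smallest attainable $U_i$ is $W_i^*/(1+\kappa_i)$.
\end{theorem}

The incentive constraint is thus the same as before. The new ingredient is a public raffle whose prize everybody misses, whether or not they take part. With a cash prize ($b_i$ constant), a truthful player's benchmark can be held fixed. Each pound he receives is then worth $1+\kappa_i$ to him, since it also removes a pound of regret. Consequently Corollary~\ref{cor:trade} and Theorem~\ref{thm:auction} have exact counterparts, with no cancellation and with the factor $1+\kappa$ deleted from \eqref{eq:rent} and from $\varphi$. The threshold for uniform bilateral trade falls to $\kappa=2^{1/3}-1\approx0.26$. There is also a sharp answer that covers all environments at once.

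\begin{theorem}\label{thm:efficient}
Suppose that regret is given by \eqref{eq:inferred}, and fix $\kappa_1,\dots,\kappa_N$.
\begin{enumerate}
\item If $\sum_i 1/(1+\kappa_i)\le1$, then every environment has a voluntary mechanism in which truthful reporting is dominant, the outcome is efficient, the budget balances, and choiceless utilities are nonnegative at every type profile.
\item If $\sum_i 1/(1+\kappa_i)>1$, then there is an environment in which every efficient equilibrium of every voluntary mechanism runs an expected deficit.
\end{enumerate}
\end{theorem}

A standard player must be promised the whole of any surplus that he adds, which is why efficiency and budget balance conflict (Green and Laffont, 1979). A regret averse player needs only the share $1/(1+\kappa_i)$. The theorem asks whether these shares add up to at most one. For two players the condition is $\kappa_1\kappa_2\ge1$.

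\subsection{Discussion}

\paragraph{Welfare.} The efficiency in Theorem~\ref{thm:efficient} is material. The public raffle causes regret, and may leave players worse off than if the mechanism did not exist. But gains net of regret remain possible under \eqref{eq:inferred}. Take the public project with $\gamma<1/(1+\kappa)$, and let a public coin approve it with probability $p=\delta/(\delta+\gamma)$. If it is approved, a player who reported the value $\hat r$ contributes $\gamma\hat r$, which covers the cost on average. If not, he is shown a ticket that would have bought the project for $\hat r$. A player with value $r$ then expects total utility
\[
p\big(r-(1+\kappa)\gamma\hat r\big)-(1-p)\kappa\,(r-\hat r)_+ ,
\]
where the first term includes his regret at not having reported zero. Since $p(1+\kappa)\gamma=(1-p)\kappa$, truthful reporting is optimal. It yields $pr(1-(1+\kappa)\gamma)$. So every player with a positive value gains, however large the group.

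\paragraph{The form of regret.} The mechanisms in Theorems~\ref{thm:main} and~\ref{thm:guarantee} cause no regret to the truthful. They therefore continue to work if regret $r$ costs player $i$ any amount that is zero at $r=0$ and at least $\kappa_i r$ otherwise. The designer need not know this function. Our upper bounds do use linearity.

\paragraph{What the constructions assume.} The designer must be able to commit, and participants must be unable to ignore her feedback. Truthful reporting need not be the only equilibrium. We use a continuum of tickets to keep the formulas exact.\footnote{With finitely many types, Theorem~\ref{thm:main} needs only finitely many tickets. Draw an independent number from $\{1,\dots,K\}$ for each report, cancel reports by separate coins, and charge losing tickets a fee of order $1/K$ that makes their expected payoff negative.} Whether people regret remote chances as much as linear regret predicts is an empirical matter, and Araujo, Imas and Wilson (2024) find that regret lotteries are sensitive to repetition and to detail.

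\section{Conclusion}\label{sec:conclusion}

We asked what can be done by someone who decides what others will learn about the choices they did not make. Under both notions of regret that we consider, the answer is governed by one inequality. Feedback creates a cost of lying, the cost has a sharp upper bound, and a raffle attains it. This gives the optimal auction and the exact extent to which regret relieves the classical obstacles to efficient trade and public good provision.

The inequality can be tested. In Clare's scheme with more keys, or with fewer, showing the right key should deter guests with a high value from gambling and leave those with a low value unmoved. It also remains to find the best mechanism when regret aversion is itself private information, as it surely is in practice.

\section*{References}
\begin{small}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
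\item Abreu, D., Sen, A., 1991. Virtual implementation in Nash equilibrium. Econometrica 59, 997--1021.
\item Araujo, F.A., Imas, A., Wilson, A.J., 2024. Limits on regret as a tool for incentive design. Working paper.
\item Arribillaga, R.P., Bonifacio, A.G., Fernandez, M.A., 2022. Regret-free truth-telling voting rules. arXiv:2208.13853.
\item Ball, I., Kattwinkel, D., 2025. Probabilistic verification in mechanism design. Theoretical Economics 20.
\item Battigalli, P., Dufwenberg, M., Lin, S., 2025. Regret in games. IGIER Working Paper 722.
\item Bell, D.E., 1982. Regret in decision making under uncertainty. Operations Research 30, 961--981.
\item Bergemann, D., Breuer, K., Cramton, P., Hirsch, J., Ndiaye, Y.S., Ockenfels, A., 2026. Soft-floor auctions: Harnessing regret to improve efficiency and revenue. Cowles Foundation Discussion Paper 2512.
\item Bertsekas, D.P., Shreve, S.E., 1978. Stochastic Optimal Control: The Discrete-Time Case. Academic Press.
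\item Cerrone, C., Feri, F., Neary, P.R., 2021. Ignorance is bliss: A game of regret. arXiv:2109.10968.
\item Chao, Y., Liu, L., Zhan, D., 2016. Vertical probabilistic selling under competition: The role of consumer anticipated regret. Working paper.
\item Engelbrecht-Wiggans, R., 1989. The effect of regret on optimal bidding in auctions. Management Science 35, 685--692.
\item Fernandez, M.A., 2020. Deferred acceptance and regret-free truth-telling. Working paper.
\item Filiz-Ozbay, E., Ozbay, E.Y., 2007. Auctions with anticipated regret: Theory and experiment. American Economic Review 97, 1407--1418.
\item Gee, C., 2010. Designing a lottery for a regret averse consumer. Working paper.
\item Green, J.R., Laffont, J.-J., 1979. Incentives in Public Decision-Making. North-Holland.
\item Humphrey, S.J., 2004. Feedback-conditional regret theory and testing regret-aversion in risky choice. Journal of Economic Psychology 25, 839--857.
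\item Lacker, J.M., Weinberg, J.A., 1989. Optimal contracts under costly state falsification. Journal of Political Economy 97, 1345--1363.
\item Loomes, G., Sugden, R., 1982. Regret theory: An alternative theory of rational choice under uncertainty. Economic Journal 92, 805--824.
\item Mailath, G.J., Postlewaite, A., 1990. Asymmetric information bargaining problems with many agents. Review of Economic Studies 57, 351--367.
\item Matsushima, H., 1988. A new approach to the implementation problem. Journal of Economic Theory 45, 128--144.
\item Myerson, R.B., 1981. Optimal auction design. Mathematics of Operations Research 6, 58--73.
\item Myerson, R.B., Satterthwaite, M.A., 1983. Efficient mechanisms for bilateral trading. Journal of Economic Theory 29, 265--281.
\item Rochet, J.-C., 1987. A necessary and sufficient condition for rationalizability in a quasi-linear context. Journal of Mathematical Economics 16, 191--200.
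\item Shamir, A., 1979. How to share a secret. Communications of the ACM 22, 612--613.
\item Wolitzky, A., 2016. Mechanism design with maxmin agents: Theory and an application to bilateral trade. Theoretical Economics 11, 971--1004.
\item Zeelenberg, M., Pieters, R., 2004. Consequences of regret aversion in real life: The case of the Dutch postcode lottery. Organizational Behavior and Human Decision Processes 93, 155--168.
\item Zou, T., Zhou, B., Jiang, B., 2020. Product-line design in the presence of consumers' anticipated regret. Management Science 66, 5665--5682.
\end{list}
\end{small}

\appendix
\section*{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}
\setcounter{subsection}{0}
\setcounter{equation}{0}\renewcommand{\theequation}{A\arabic{equation}}

\subsection{Proof of Proposition~\ref{prop:game}}

Toss a separate fair coin for each player. Each new action gives the safe lottery together with a bet on one side of his coin, which wins $L$ or loses $2L$. Show the coin to those who choose the risky lottery.

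A player who chooses the safe lottery does not see the coin, so he regrets neither bet. His expected total utility is as in the original game, and so is at least $1-\kappa\alpha(\bar u-1)$. A bet gives at most $1-L/2$. The risky lottery brings a benchmark of at least $1+L$, and so gives at most $(1+\kappa)\alpha\bar u-\kappa(1+L)$. For large $L$ the safe lottery is strictly dominant. When all choose it, nobody learns anything and each obtains $1$.

Now take any mechanism that leaves both lotteries available. Condition on the lottery that a player ends up with, which is independent of the state, and let $t$ be his expected payment. With the safe lottery his benchmark is at least $1$, so his expected total utility is at most $1-(1+\kappa)t$. With the risky lottery his expected benchmark is at least $\alpha\bar u+1-\alpha$. His expected total utility is then at most $\alpha\bar u-\kappa(1-\alpha)-(1+\kappa)t$, which by \eqref{eq:region} is again at most $1-(1+\kappa)t$. Without an expected deficit, the sum is at most $N$. \qed

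\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\paragraph{Part 1.} Fix the others' equilibrium strategies and drop the subscript $i$. Let $w=\theta-\rep$. For every action $a'$ and in every contingency, $v(a',\theta)-v(a',\rep)$ equals $w$ evaluated at the outcome of $a'$, and so is at most $\max w$. The posterior after any action $a$ does not depend on the player's type. Hence
\begin{equation}\label{eq:lip}
\beta(a,\theta)\le\beta(a,\rep)+\max w .
\end{equation}
This holds under \eqref{eq:inferred} as well as under \eqref{eq:bench}. Let $T(a,\theta)=\E[(1+\kappa)v(a,\theta)-\kappa\beta(a,\theta)]$, and let $x_a$ be the distribution of the outcome after $a$. Then
\[
W(\theta)\ge T(a,\theta)\ge T(a,\rep)+(1+\kappa)\,x_a\cdot w-\kappa\max w .
\]
Averaging over the equilibrium actions of type $\rep$ gives \eqref{eq:IC}.

The outcome is independent of $\omega$, so $z_i$ has mean zero. Expected revenue is therefore $\sum_i\E[x_i(\theta_i)\cdot\theta_i-U_i(\theta_i)]$. As regret is nonnegative, $U_i\ge W_i$, which gives the bound.

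\paragraph{The raffle.} Fix an allocation rule $x$, a number $\rho\in(0,1)$, and bounded Borel functions $\pi_i\geq0$ on type profiles. Chance draws independent standard normal variables $Z_i,Z_i'$ for each player. Choose a Borel injection $\psi_i:\Theta_i\to[0,1]$, and attach to the report $\rep_i$ the \emph{number}
\[
n_i(\rep_i)=Z_i\cos\psi_i(\rep_i)+Z_i'\sin\psi_i(\rep_i).
\]
Each number is standard normal. Given any one of player $i$'s numbers, each of his others is normal with positive variance.\footnote{This is a Gaussian version of the secret sharing scheme of Shamir (1979).} A report is \emph{void} if its number exceeds the $\rho^{1/N}$-quantile of the standard normal distribution. For a profile $\rep$, let $\Pi_i(\rep)$ equal $\pi_i(\rep)$ if none of its reports is void, an event of probability $\rho$, and zero otherwise.

Player $i$ may opt out, report a type $\rep_i$, or take a ticket $(\rep_i,y,n)\in\Theta_i\times Y\times\Real$. The rules are these.
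\begin{itemize}
\item If all report and no report is void, the outcome $y$ is drawn from $x(\rep)$ and each $i$ pays $\rep_i(y)+z_i(y,\omega)-\pi_i(\rep)$.
\item The ticket $(\rep_i,y,n)$ \emph{wins} if all other players report and $n=n_i(\rep_i)$. The outcome is then $y$. Player $i$ pays $\rep_i(y)+z_i(y,\omega)-\Pi_i(\rep)$ and nobody else pays.
\item In every other case the outcome is $y^0$ and nobody pays.
\end{itemize}
Everyone sees the outcome $y$, his own payment, $z_i(y,\omega)$ and his word of mouth. A player who reports is also told $\omega$, the others' actions, the number attached to his own report and, if all reported, whether any report was void.

\begin{lemma}\label{lem:raffle}
Suppose that the others report $\rep_{-i}$ and that type $\theta_i$ reports $\rep_i$. Let $w=\theta_i-\rep_i$. Under \eqref{eq:bench}, his regret when the outcome is $y$ equals $\max w-w(y)$, and his expected total utility is
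\begin{equation}\label{eq:payoff}
\rho\,\pi_i(\rep)+(1+\kappa_i)\rho\;x(\rep)\cdot w-\kappa_i\max w .
\end{equation}
If some other player does not report, every report yields total utility zero. Against any actions of the others, opting out or taking a ticket yields expected total utility at most zero.
\end{lemma}

\begin{proof}
His choiceless utility is $\Pi_i(\rep)+w(y)$, including when a report is void, and he knows $\Pi_i(\rep)$. For each $y'$, he knows that the ticket $(\rep_i,y',n_i(\rep_i))$ would have won and given him $\Pi_i(\rep)+w(y')$. The best of these gives $\Pi_i(\rep)+\max w$. This is nonnegative, and at least his own payoff.

Every other ticket loses with posterior probability one. Every other report is void with positive posterior probability. So no other action is sure to have given him more than zero. Hence $\beta_i=\Pi_i(\rep)+\max w$. This gives his regret, and \eqref{eq:payoff} follows on taking expectations.

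If another player does not report, a player who reports is told so. Each of his actions would then have given the status quo with posterior probability one, so his payoff and benchmark are both zero. Finally, opting out or taking a ticket gives choiceless utility zero almost surely, and regret is nonnegative.
\end{proof}

\paragraph{Part 2.} Condition \eqref{eq:IC} makes each $W_i$ Lipschitz, hence bounded and Borel. Use the raffle with $\pi_i(\rep)=W_i(\rep_i)$, and let the others report truthfully. By Lemma~\ref{lem:raffle}, a truthful player feels no regret and obtains $\rho W_i(\theta_i)\geq0$. He thus does not gain by opting out or taking a ticket. Since $\max w\ge0$, the report $\rep_i$ gives at most
\[
\rho\big[W_i(\rep_i)+(1+\kappa_i)\,x_i(\rep_i)\cdot w-\kappa_i\max w\big],
\]
which by \eqref{eq:IC} is at most $\rho W_i(\theta_i)$. So truthful reporting is an equilibrium. Summing expected payments gives $\rho R(x,W)$. \qed

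\subsection{Proofs of Proposition~\ref{prop:one} and Corollary~\ref{cor:trade}}\label{app:one}

\paragraph{Proposition~\ref{prop:one}.} Put $g=W/(1+\kappa)$. Here $\max w$ is the positive part of the true value less the reported one. So \eqref{eq:IC} says that, for all $\tau>\hat\tau$,
\begin{equation}\label{eq:updown}
(\tau-\hat\tau)\big(q(\hat\tau)-\delta\big)\ \le\ g(\tau)-g(\hat\tau)\ \le\ (\tau-\hat\tau)\,q(\tau).
\end{equation}
This forces $q(\tau)\ge q(\hat\tau)-\delta$. Conversely, under that condition the nondecreasing function $M(s)=\sup_{r\le s}(q(r)-\delta)_+$ satisfies $q-\delta\le M\le q$. Hence $g(\tau)=\int_{\underline\tau}^\tau M$ satisfies \eqref{eq:updown}.

For minimality we show that any $g\ge0$ satisfying the \emph{left} inequality in \eqref{eq:updown} has $g(\tau)\ge\int_{\underline\tau}^\tau M$. Take a grid $t_0<\dots<t_k=\tau$. Put $m_j=\max_{l\le j}(q(t_l)-\delta)_+$ and $m_{-1}=0$. Add up the left inequality along those points $t_j$, $j<k$, at which $m_j>m_{j-1}$, finishing at $\tau$. As $g\geq0$, this gives
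\[
g(\tau)\ge\sum_{j<k}(t_{j+1}-t_j)\,m_j .
\]
Now take $\varepsilon>0$ and a partition $\underline\tau=s_0<\dots<s_n=\tau$. For each $l<n$, add to it a point $r\le s_l$ with $(q(r)-\delta)_+\ge M(s_l)-\varepsilon$. The resulting grid gives $g(\tau)\ge\sum_{l<n}(s_{l+1}-s_l)(M(s_l)-\varepsilon)$. Refine the partition and let $\varepsilon\to0$. \qed

\medskip
By Fubini's theorem it follows that, in any acceptable equilibrium, a one-dimensional player whose type has distribution function $F$ satisfies
\begin{equation}\label{eq:meanrent}
\E W\ \ge\ (1+\kappa)\int_{\underline\tau}^{\bar\tau}\big(1-F(s)\big)\big(q(s)-\delta\big)_+\,ds .
\end{equation}
Equality holds when $q$ is nondecreasing and $W=W^*$.

\paragraph{Corollary~\ref{cor:trade}.} The seller is one-dimensional, with type equal to minus his cost. Under the efficient rule, a buyer with value $s$ trades with probability $G(s)$ and a seller with cost $s$ with probability $1-F(s)$. Both are nondecreasing in type. Since $(1+\kappa)(q-\delta)=q-\kappa(1-q)$, the left side of \eqref{eq:trade} is $\E W_B^*+\E W_S^*$. The right side is the expected gain from trade. So \eqref{eq:trade} says that $R(x,W^*)\ge0$, and sufficiency follows from Theorem~\ref{thm:main}. For necessity, apply part 1 of Theorem~\ref{thm:main} and \eqref{eq:meanrent} to the rule that is efficient with probability $\rho$, and let $\rho\to1$.

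With uniform distributions the gain from trade is $1/6$, and $\E W_i^*=(1+\kappa_i)(1-\delta_i)^3/6=(1+\kappa_i)^{-2}/6$. If $F=G$ and both coefficients are at least $1/2$, then \eqref{eq:trade} holds pointwise. This is clear where at most one of the two positive parts is nonzero. Where both are nonzero, the left integrand is at most $2F(1-F)-\frac12\big(F^2+(1-F)^2\big)\le F(1-F)$. \qed

\subsection{Proof of Theorem~\ref{thm:guarantee}}

\paragraph{Part 1.} Use the raffle with $\rho=\rho_N$, a Borel efficient rule $y^*$, and $\pi_i=S/N\geq0$. When no report is void, payments sum to $\sum_i z_i(y,\omega)$, so the budget balances. Fix the others' reports and write $y=y^*(\rep)$. Since $y$ is available at the profile $(\theta_i,\rep_{-i})$,
\begin{equation}\label{eq:S}
S(\theta_i,\rep_{-i})\ge S(\rep)+w(y).
\end{equation}
By \eqref{eq:payoff}, the gain from reporting $\rep_i$ rather than $\theta_i$ is therefore at most
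\[
\rho_N\big(1+\kappa-1/N\big)w(y)-\kappa\max w=\kappa\big(w(y)-\max w\big)\le0 .
\]
Here we have replaced $\kappa_i$ by $\kappa$, which can only raise a liar's utility. The rest of Lemma~\ref{lem:raffle} shows that truthful reporting is dominant, acceptable and regret-free.

\paragraph{Part 2.} There is one project, which player $i$ values at $r_i-\gamma/2$, with the $r_i$ uniform on $[0,1]$. Take an acceptable equilibrium without an expected deficit. Let $Q$ indicate that the project goes ahead, let $p=\E Q$, and let $\bar r$ be the average of the $r_i$. Put $\eta=(12N)^{-1/2}$, so that $\E|\bar r-1/2|\le\eta$.

Expected surplus per head is $\E[(\bar r-\gamma/2)Q]\le p(1-\gamma)/2+\eta$. By \eqref{eq:meanrent}, average total utility is at least
\[
(1+\kappa)\,\E[(1-\bar r)Q]-\kappa/2\ \ge\ (1+\kappa)(p/2-\eta)-\kappa/2 .
\]
By part 1 of Theorem~\ref{thm:main} this cannot exceed the surplus per head. Rearranging,
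\[
p\le\frac{\kappa+2(2+\kappa)\eta}{\kappa+\gamma}.
\]
First-best surplus per head is at least $(1-\gamma)/2$, so the fraction realised is at most $p+2\eta/(1-\gamma)$. Choose $\gamma<1$ with $\kappa/(\kappa+\gamma)<\rho$, and then choose $N$ large. \qed

\subsection{Proof of Theorem~\ref{thm:auction}}

Since $\varphi\le\sigma\le\tau$, we have $0\le\tau-\sigma\le(1+\kappa)h$. So for every $q\in[0,1]$,
\begin{equation}\label{eq:dual}
\tau q-(1+\kappa)h\,(q-\delta)_+\ \le\ \tau q-(\tau-\sigma)(q-\delta)=\sigma q+\delta(\tau-\sigma).
\end{equation}
By Theorem~\ref{thm:main} and \eqref{eq:meanrent}, revenue in an acceptable equilibrium is at most the sum over bidders of the expected left side of \eqref{eq:dual}. There is one good and $\sigma\ge0$, so
\begin{equation}\label{eq:onegood}
\sum_i\E\big[\sigma(\tau_i)q_i(\tau_i)\big]\le\E\big[\max_i\sigma(\tau_i)\big].
\end{equation}
This proves the upper bound.

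Under the stated rule, $q=\delta$ on the pool and $q=F^{N-1}$ off it. Now $P(\lambda)$ is an average of $F^{N-1}$ over the pool. Also $P(\lambda)\ge\delta$, with equality if $\lambda>0$. Thus $q\le\delta$ below the pool, $q\ge\delta$ above it, and $q$ is nondecreasing. By Proposition~\ref{prop:one}, $W^*$ satisfies \eqref{eq:IC}, and \eqref{eq:meanrent} holds with equality.

Inequality \eqref{eq:dual} is an equality below the pool, where $\sigma=\tau$ and $q\le\delta$. It is an equality on the pool, where $q=\delta$, and above it, where $\sigma=\varphi$ and $q\ge\delta$. Inequality \eqref{eq:onegood} is an equality because the highest score wins unless all scores are zero. Hence $R(x,W^*)$ equals the upper bound, and part 2 of Theorem~\ref{thm:main} completes the proof. \qed

\subsection{Proofs of Theorems~\ref{thm:inferred} and~\ref{thm:efficient}}

\paragraph{Theorem~\ref{thm:inferred}: necessity.} Let $W_i$ be the equilibrium total utility. It satisfies \eqref{eq:IC}, because \eqref{eq:lip} holds under \eqref{eq:inferred}. Drop the subscript $i$, and let $b(\theta)$ be the expected benchmark after opting out.

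The expected benchmark after any action is the supremum of expected choiceless utility over all rules that select an action as a function of the signal. This is because the supremum in \eqref{eq:inferred} admits universally measurable $\varepsilon$-optimal selections (Bertsekas and Shreve, 1978, Proposition~7.50). Each rule yields $\ell\cdot\theta-p$ for some lottery $\ell$ and some $p$ in a bounded set. So $b$ is a menu value.

In a voluntary mechanism, every rule available after opting out is available after any other action. Every action therefore has expected benchmark at least $b(\theta)$, which gives $W\le(1+\kappa)U-\kappa b$. Opting out yields $-\kappa b$, so $W\ge-\kappa b$. This is \eqref{eq:sandwich}.

\paragraph{Sufficiency.} Put $B_i=\big((1+\kappa_i)U_i-W_i\big)/\kappa_i$, which is bounded and Borel. By \eqref{eq:sandwich}, $B_i\ge b_i$. Let $C_i$ be a menu that generates $b_i$. Take any bounded Borel $\pi_i$ with $\E[\pi_i(\theta)\mid\theta_i]=U_i(\theta_i)$, and a constant $c$. Modify the raffle of Appendix~\ref{app:main} as follows.
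\begin{itemize}
\item No report is ever void.
\item In the payment on a winning ticket, $\Pi_i(\rep)$ is replaced by $c+B_i(\rep_i)$.
\item Chance draws a further independent normal number $n^0$. Player $i$ may also take a \emph{public ticket} $(\ell,p,n)$ with $(\ell,p)\in C_i$, which wins if all others report and $n=n^0$. The outcome $y$ is then drawn from $\ell$, by an independent draw that is not otherwise disclosed, and $i$ pays $p+z_i(y,\omega)-c$.
\item Whatever his action, each player is told $n^0$ and whether all the others reported.
\end{itemize}
A player who opts out learns only these last two facts, so the mechanism is voluntary. Choose $c$ so large that $c+b_i$ is everywhere positive and exceeds any choiceless utility that a report can yield.

Suppose that the others report. A player who opts out or takes a ticket obtains zero almost surely. He knows the winning public tickets, and every other ticket wins with posterior probability zero. His benchmark is thus $c+b_i(\theta_i)$ and his total utility is $-\kappa_i(c+b_i(\theta_i))$.

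A player who reports $\rep_i$ also knows the winning tickets attached to $\rep_i$. The best of them gives $c+B_i(\rep_i)+\max w$. This is his benchmark, because $b_i(\theta_i)\le b_i(\rep_i)+\max w\le B_i(\rep_i)+\max w$. Given the others' reports, his expected total utility is
\begin{equation}\label{eq:payoff2}
(1+\kappa_i)\big(\pi_i(\rep)+x(\rep)\cdot w\big)-\kappa_i\big(c+B_i(\rep_i)+\max w\big).
\end{equation}
Against truthful opponents, this averages to
\[
W_i(\rep_i)+(1+\kappa_i)\,x_i(\rep_i)\cdot w-\kappa_i\max w-\kappa_i c .
\]
By \eqref{eq:IC} it is largest at the truth, where it equals $W_i(\theta_i)-\kappa_i c$. By \eqref{eq:sandwich} that is at least the payoff from not reporting. So truthful reporting is an equilibrium, and it yields $x$ and $U$.

\paragraph{One-dimensional players.} Taking $b=0$ and $W=W^*$ attains $U=W^*/(1+\kappa)$. Conversely, any menu value is nondecreasing in $\tau$. So if \eqref{eq:IC} and \eqref{eq:sandwich} hold, then $g=(W+\kappa b)/(1+\kappa)$ is nonnegative and satisfies the left inequality in \eqref{eq:updown}. By Appendix~\ref{app:one}, $U\ge g\ge W^*/(1+\kappa)$. \qed

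\paragraph{Theorem~\ref{thm:efficient}: part 1.} Choose shares $\mu_i\ge1/(1+\kappa_i)$ that sum to one. Use the mechanism just described with an efficient rule $y^*$, with $\pi_i=\mu_iS$, and with $B_i=b_i=0$, so that $C_i$ contains only the status quo at price zero. The budget balances and truthful choiceless utilities are $\mu_iS\ge0$.

Fix the others' reports and put $y=y^*(\rep)$. By \eqref{eq:payoff2} and \eqref{eq:S}, the gain from a lie is at most
\[
(1+\kappa_i)(1-\mu_i)\,w(y)-\kappa_i\max w .
\]
This is nonpositive, since $0\le(1+\kappa_i)(1-\mu_i)\le\kappa_i$ and $\max w\ge w(y)_+$. Truthful reporting gives at least $-\kappa_ic$, the payoff from not reporting. If some other player does not report, then $i$ is told so whatever he does, and all his actions yield zero. Truthful reporting is therefore dominant.

\paragraph{Part 2.} There is one project. Player $i$ values it at $\tau_i$, which equals $1$ with probability $1-\varepsilon$ and is otherwise uniform on $[-N,1]$. The surplus is at most $N$. In an efficient equilibrium, $q_i(\tau)\ge(1-\varepsilon)^{N-1}$ for almost every $\tau\in(1-N,1]$, since the project is worthwhile whenever all the others value it at $1$. By Theorem~\ref{thm:inferred}, $U_i\geq0$ and
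\[
U_i(1)\ge N\big((1-\varepsilon)^{N-1}-\delta_i\big).
\]
Hence $\sum_i\E U_i\ge(1-\varepsilon)N\sum_i\big((1-\varepsilon)^{N-1}-\delta_i\big)$. As $\varepsilon\to0$ the right side tends to $N\sum_i1/(1+\kappa_i)>N$. For small $\varepsilon$, then, the players' expected choiceless utilities add up to more than the surplus, and the mechanism runs a deficit. \qed

\end{document}
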